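\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Self-similar solution in cones: a short proof]{A short construction of the self-similar solution for fractional Laplacian in arbitrary cones}
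\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogdan, Knosalla, Le\.zaj and Pilarczyk proved that the Dirichlet heat kernel of the fractional Laplacian in a fat cone, divided by the Martin kernel, converges at the vertex to a self-similar solution of the heat equation. We derive this theorem directly from the elliptic boundary Harnack inequality, with no two-sided heat kernel estimates, fixed points or ergodic theory. The proof works in every open cone. The Yaglom limit and the large-time asymptotics of the killed semigroup follow.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and $0<\alpha<2$. By a \emph{cone} we mean a non-empty open set $\Gamma\subseteq\Rd$ with $r\Gamma=\Gamma$ for all $r>0$. Denote by $p^\Gamma_t(x,y)$ the Dirichlet heat kernel of the fractional Laplacian in $\Gamma$, and by $M$ the Martin kernel of $\Gamma$ with the pole at infinity. The latter is homogeneous of a degree $\beta$ with $0\le\beta<\alpha$; the definitions are recalled in Section~\ref{sec:prelims}. The purpose of this note is a short proof of the following result.

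\begin{theorem}\label{thm:main1}
Let $\Gamma$ be any cone. For all $t>0$ and $x\in\Gamma$, the limit
\begin{equation}\label{eq:limit}
\Psi_t(x):=\lim_{\Gamma\ni y\to0}\frac{p^\Gamma_t(x,y)}{M(y)}
\end{equation}
exists and belongs to $(0,\infty)$. It satisfies
\begin{equation}\label{eq:selfsim}
\Psi_t(x)=t^{-(d+\beta)/\alpha}\Psi_1\big(t^{-1/\alpha}x\big)
\end{equation}
and
\begin{equation}\label{eq:evol}
\int_\Gamma p^\Gamma_t(x,z)\Psi_s(z)\ud z=\Psi_{s+t}(x),\quad s>0.
\end{equation}
\end{theorem}

This is the main theorem of Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite[Theorem~1.1]{BKLP}, who assume that $\Gamma$ is \emph{fat}: for some $\kappa>0$, each set $\Gamma\cap B(Q,r)$ with $Q\in\overline\Gamma$ and $r>0$ contains a ball of radius $\kappa r$. The proof in Section~\ref{sec:proof} has no use for this assumption, and the result for non-fat cones appears to be new.

The estimates obtained along the way give the Yaglom limit in every cone (Corollary~\ref{cor:Y}). They also give the second theorem of \cite{BKLP}. To state it, put
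\[
\|f\|_{q,M}:=\Big(\int_\Gamma|f(x)|^qM(x)^{2-q}\ud x\Big)^{1/q},\qquad P^\Gamma_tf(x):=\int_\Gamma p^\Gamma_t(x,y)f(y)\ud y.
\]
As in \cite{BKLP}, call $\Gamma$ \emph{smooth} if $d=1$, or if $\Gamma$ has inner and outer tangent balls of a fixed radius at all points $Q\in\partial\Gamma$ with $|Q|=1$.

\begin{theorem}\label{thm:main2}
Suppose that $q=1$ and $\Gamma$ is any cone, or that $1<q<\infty$ and $\Gamma$ is a smooth cone with $\beta\ge\alpha/2$. If $\|f\|_{1,M}<\infty$ and $A=\int_\Gamma f(y)M(y)\ud y$, then
\[
\lim_{t\to\infty}t^{\frac{d+2\beta}{\alpha}\frac{q-1}{q}}\|P^\Gamma_tf-A\Psi_t\|_{q,M}=0.
\]
\end{theorem}

Theorem~\ref{thm:main2} is proved in Section~\ref{sec:large}. The further refinements in \cite{BKLP}, such as Yaglom limits for general initial laws, are not revisited here.

We now compare the argument with earlier work. We know of two approaches to \eqref{eq:limit}. Both rest on the two-sided factorization of the heat kernel of fat sets due to Bogdan, Grzywny and Ryznar \cite{BGR}. For Lipschitz cones, Bogdan, Palmowski and Wang \cite{BPW} write the survival probability and the semigroup as Green potentials, find the asymptotics of such potentials by means of the Martin kernel with the pole at $0$, and apply Prokhorov's theorem. For fat cones, the authors of \cite{BKLP}, following Bogdan et al.\ \cite{BJKP}, prove that $M$ is invariant, pass to the Doob transform and form an Ornstein--Uhlenbeck semigroup. They find its stationary density by the Schauder--Tychonoff theorem, get convergence in $L^1$ from an ergodic theorem \cite{KS}, and then improve it to pointwise convergence. Le\.zaj \cite{L} carries this method over to non-symmetric stable processes, again in fat cones.

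Here we freeze the time and treat $u=p^\Gamma_t(x,\cdot)$ as a nearly harmonic function. By the spectral theorem, $u$ differs from its harmonic extension into $\Gamma\cap B(0,r)$ by at most a multiple of the mean exit time, which is $O(r^{\alpha-\beta})M$. Since $\beta<\alpha$, this error disappears as $r\to0$. The boundary Harnack inequality then gives
\[
\limsup_{y\to0}\frac{u(y)}{M(y)}-\lambda\le C_0\Big(\liminf_{y\to0}\frac{u(y)}{M(y)}-\lambda\Big)
\]
for every $\lambda$ below the lower limit, so the limit exists. Besides standard properties of the killed process and the existence of $M$, which the statement presupposes, the only input is the boundary Harnack inequality. Both earlier approaches need that inequality too.

The ingredients have precedents. The closest is \cite[Section~4.1]{BPW}, where the factor $r^{\alpha-\beta}$ is used to discard the part of a Green potential near the vertex. The comparison of exit times with harmonic functions behind it is found in Ba\~nuelos and Bogdan \cite[Lemma~4.2]{BB} and in Bogdan, Kulczycki and Kwa\'snicki \cite[Lemma~7]{BKK}. Fern\'andez-Real and Ros-Oton \cite{FR} use spectral theory to transfer elliptic boundary regularity to the fractional heat equation in bounded $C^{1,1}$ domains. Subtracting the lower limit before applying a Harnack inequality is a classical device; see Gilbarg and Serrin \cite{GS}. Here it replaces the iterative reduction of oscillation in Bogdan \cite{B} and \cite[Lemma~8]{BKK}. For boundary Harnack inequalities with a right-hand side, see Ros-Oton and Serra \cite{RS} and Allen and Shahgholian \cite{AS}.

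\begin{example}
The cone $\Gamma=\{x\in\R^3\colon 0<x_1<x_3,\ |x_2|<x_1^2/x_3\}$ has a cusp along the $x_3$-axis. It is not fat, because for $Q=(0,0,1)$ the balls contained in $\Gamma\cap B(Q,r)$ have radii $O(r^2)$ as $r\to0$. Theorem~\ref{thm:main1}, Corollary~\ref{cor:Y} and Theorem~\ref{thm:main2} with $q=1$ apply to it.
\end{example}

\section{Preliminaries}\label{sec:prelims}

Sets and functions are Borel. We write $B_r=B(0,r)$ and $\Gamma_r=\Gamma\cap B_r$. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $d$, $\alpha$ and $\Gamma$. The facts listed in this section require no regularity of $\Gamma$.

Let $(X_t,\P_y)$ be the L\'evy process in $\Rd$ with characteristic exponent $|\xi|^\alpha$. Its L\'evy density is $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$, and its transition density $p_t(y-x)$ is at most $p_t(0)=t^{-d/\alpha}p_1(0)$. For an open set $D$, let $\tau_D=\inf\{t\ge0\colon X_t\notin D\}$. Let $p^D_t(x,y)$ be the transition density of $X$ killed at $\tau_D$, extended by zero off $D\times D$.

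The kernel $p^\Gamma$ is symmetric, is bounded by $p_t(0)$ and satisfies the Chapman--Kolmogorov equations. It is positive and jointly continuous on $(0,\infty)\times\Gamma\times\Gamma$, and
\begin{equation}\label{eq:pscale}
p^\Gamma_{k^\alpha t}(kx,ky)=k^{-d}p^\Gamma_t(x,y),\quad k>0.
\end{equation}
The operators $P^\Gamma_t$ form a strongly continuous semigroup of self-adjoint contractions on $L^2(\Gamma)$. For these facts see \cite[Section~2]{BGR} and \cite{CS}. If $0<T<t$ and $\sigma\le\tau_\Gamma\wedge T$ is a stopping time, then
\begin{equation}\label{eq:stop}
p^\Gamma_t(x,y)=\E_y\,p^\Gamma_{t-\sigma}(x,X_\sigma),\quad x,y\in\Gamma.
\end{equation}
To see this, apply the strong Markov property at $\sigma$ to $p^\Gamma_t(x,y)=\E_y[\tau_\Gamma>T;\,p^\Gamma_{t-T}(x,X_T)]$, and note that $X_\sigma\notin\Gamma$ if $\sigma=\tau_\Gamma$.

For $r>0$ we abbreviate
\[
\tau_r:=\tau_{\Gamma_r},\qquad H_rf(y):=\E_yf(X_{\tau_r}).
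\]
Let $y\in\Gamma_r$. The Ikeda--Watanabe formula (\cite{IW}; see also \cite[(18) and the proof of Lemma~2]{BGR}) says that on $\Gamma\setminus B_r$ the $\P_y$-law of $X_{\tau_r}$ has the density
\[
z\mapsto\int_0^\infty\!\!\int_{\Gamma_r}p^{\Gamma_r}_s(y,w)\nu(z-w)\ud w\ud s,
\]
the Poisson kernel of $\Gamma_r$. As $\nu(z-w)\approx\nu(z)$ for $|w|<r$ and $|z|\ge2r$, we get
\begin{equation}\label{eq:IW}
H_rf(y)\approx\E_y\tau_r\int_\Gamma f(z)\nu(z)\ud z\quad\text{if $f\ge0$ vanishes outside $\Gamma\setminus B_{2r}$.}
\end{equation}

The Martin kernel is provided by \cite[Theorem~3.2]{BB}. It is a locally bounded function $M$ on $\Rd$, positive on $\Gamma$ and zero on $\Gamma^c$, such that for some $\beta\in[0,\alpha)$,
\begin{equation}\label{eq:M}
H_rM=M\quad\text{and}\quad M(ry)=r^\beta M(y),\qquad r>0,\ y\in\Rd.
\end{equation}
Its normalization plays no role below. Polar coordinates give
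\begin{equation}\label{eq:Mtail}
\int_{|z|\ge r}M(z)\nu(z)\ud z\approx r^{\beta-\alpha},\quad r>0.
\end{equation}

Finally, the boundary Harnack inequality \cite[Theorem~1]{BKK} (see also the earlier \cite{B,SW}), applied to the Poisson kernel of $\Gamma_r$ and integrated, gives a constant $C_0=C_0(d,\alpha)$ with the following property. If $r>0$ and $f,g\ge0$ vanish on $\Gamma^c$, then $H_rf(y)H_rg(y')\le C_0H_rf(y')H_rg(y)$ for $y,y'\in\Gamma_{r/2}$. We only need the case $g=M$:
\begin{equation}\label{eq:BHP}
\sup_{\Gamma_{r/2}}\frac{H_rf}{M}\le C_0\inf_{\Gamma_{r/2}}\frac{H_rf}{M}.
\end{equation}
For $f=\ind_\Gamma$ and $r=1$ the right-hand side is finite, so
\begin{equation}\label{eq:escape}
\P_y(X_{\tau_1}\in\Gamma)\lesssim M(y),\quad y\in\Gamma_{1/2}.
\end{equation}

\section{Harmonic approximation}\label{sec:proof}

\subsection{Mean exit time}
At small scales the mean exit time is negligible in comparison with $M$.

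\begin{lemma}\label{lem:exit}
For $r>0$ and $y\in\Gamma_r$, we have $\E_y\tau_r\lesssim r^{\alpha-\beta}M(y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:M}, \eqref{eq:IW} and \eqref{eq:Mtail}, $M(y)\ge H_r(M\ind_{B_{2r}^c})(y)\approx r^{\beta-\alpha}\E_y\tau_r$.
\end{proof}

The same quantity bounds the error in the mean value property for the heat kernel. By scaling, one value of the time will suffice.

\begin{lemma}\label{lem:mean}
Let $x\in\Gamma$ and $u=p^\Gamma_3(x,\cdot)$. Then $0\le u\le p_1(0)$ and
\[
|u(y)-H_ru(y)|\le p_1(0)\,\E_y\tau_r,\quad r>0,\ y\in\Gamma_r.
\]
\end{lemma}

\begin{proof}
Let $g_z=p^\Gamma_{1/2}(z,\cdot)$ and $0\le s\le1$. By symmetry and Chapman--Kolmogorov, in $L^2(\Gamma)$ we have $\|g_z\|^2=p^\Gamma_1(z,z)\le p_1(0)$ and $p^\Gamma_{3-s}(x,z)=\langle P^\Gamma_{2-s}g_x,g_z\rangle$. The spectral theorem gives
\[
\|P^\Gamma_{2-s}-P^\Gamma_2\|\le\sup_{\xi\ge0}e^{-(2-s)\xi}\big(1-e^{-s\xi}\big)\le s\,\sup_{\xi\ge0}\xi e^{-\xi}\le s.
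\]
Hence
\begin{equation}\label{eq:Lip}
|p^\Gamma_{3-s}(x,z)-p^\Gamma_3(x,z)|\le p_1(0)\,s,\quad z\in\Rd,\ 0\le s\le1.
\end{equation}
By \eqref{eq:stop} with $\sigma=\tau_r\wedge1$,
\[
u(y)-H_ru(y)=\E_y\big[p^\Gamma_{3-\sigma}(x,X_\sigma)-p^\Gamma_3(x,X_{\tau_r})\big].
\]
The difference in brackets is at most $p_1(0)\tau_r$ in absolute value. If $\tau_r\le1$, this is \eqref{eq:Lip}. If $\tau_r>1$, it holds because both terms lie in $[0,p_1(0)]$.
\end{proof}

\subsection{Limit at the vertex}
The next lemma is the main step. It does not involve time.

\begin{lemma}\label{lem:limit}
Let $0<L<\infty$, and let $u\colon\Rd\to[0,L]$ vanish on $\Gamma^c$ and satisfy
\begin{equation}\label{eq:near}
|u(y)-H_ru(y)|\le L\,\E_y\tau_r,\quad r>0,\ y\in\Gamma_r.
\end{equation}
Then $u\lesssim LM$ on $\Gamma_{1/2}$, and $u(y)/M(y)$ has a finite limit as $\Gamma\ni y\to0$.
\end{lemma}

\begin{proof}
For $y\in\Gamma_{1/2}$, by \eqref{eq:escape} and Lemma~\ref{lem:exit},
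\[
u(y)\le L\,\P_y(X_{\tau_1}\in\Gamma)+L\,\E_y\tau_1\lesssim LM(y).
\]
In particular, $a:=\lim_{r\to0}\inf_{\Gamma_r}u/M$ and $b:=\lim_{r\to0}\sup_{\Gamma_r}u/M$ are finite.

Fix a real number $\lambda<a$, and split $v:=u-\lambda M$ into its positive and negative parts, $v=v_+-v_-$. Then $v_-$ vanishes on some ball $B_R$, and $v_-\le|\lambda|M$. Thus $\int v_-(z)\nu(z)\ud z<\infty$ by \eqref{eq:Mtail}. Let $0<r\le R/2$. Since $H_rM=M$,
\[
v-H_rv_+=(u-H_ru)-H_rv_-.
\]
We estimate the first term on the right by \eqref{eq:near} and the second by \eqref{eq:IW}. Lemma~\ref{lem:exit} then gives
\[
|v-H_rv_+|\le\ve_rM\quad\text{on }\Gamma_r,\qquad\text{where }\ve_r:=c\,r^{\alpha-\beta}
\]
and $c$ may depend on $u$, $L$ and $\lambda$, but not on $r$. By \eqref{eq:BHP} with $f=v_+$,
\[
b-\lambda-\ve_r\le\sup_{\Gamma_{r/2}}\frac{H_rv_+}{M}\le C_0\inf_{\Gamma_{r/2}}\frac{H_rv_+}{M}\le C_0(a-\lambda+\ve_r).
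\]
Letting $r\to0$ we get $b-\lambda\le C_0(a-\lambda)$. Letting $\lambda\uparrow a$ we get $b\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Lemmas~\ref{lem:mean} and~\ref{lem:limit}, the limit \eqref{eq:limit} exists and is finite for $t=3$, and $p^\Gamma_3(x,y)\lesssim M(y)$ for $x\in\Gamma$, $y\in\Gamma_{1/2}$. By \eqref{eq:pscale} and \eqref{eq:M},
\begin{equation}\label{eq:ratio}
\frac{p^\Gamma_{k^\alpha t}(kx,ky)}{M(ky)}=k^{-d-\beta}\,\frac{p^\Gamma_t(x,y)}{M(y)},\quad k>0.
\end{equation}
Therefore the limit exists for all $t>0$, it satisfies \eqref{eq:selfsim}, and
\begin{equation}\label{eq:bound}
\frac{p^\Gamma_t(x,y)}{M(y)}\lesssim t^{-(d+\beta)/\alpha},\quad x,y\in\Gamma,\ |y|<\tfrac12(t/3)^{1/\alpha}.
\end{equation}
Thanks to \eqref{eq:bound}, bounded convergence applies as $y\to0$ in
\[
\frac{p^\Gamma_{s+t}(x,y)}{M(y)}=\int_\Gamma p^\Gamma_t(x,z)\,\frac{p^\Gamma_s(z,y)}{M(y)}\ud z,
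\]
and \eqref{eq:evol} follows.

It remains to prove positivity. Fix a closed ball $K\subseteq\Gamma\setminus B_2$ of positive radius. By \eqref{eq:IW}, $H_1\ind_K>0$ on $\Gamma_1$, so \eqref{eq:BHP} gives $c>0$ such that $\P_y(X_{\tau_1}\in K)\ge2cM(y)$ for $y\in\Gamma_{1/2}$. By Lemma~\ref{lem:exit}, we can choose $T$ so large that $\P_y(\tau_1>T)\le\E_y\tau_1/T\le cM(y)$ for all such $y$. The event $\{\tau_1\le T,\ X_{\tau_1}\in K\}$ then has probability at least $cM(y)$, and \eqref{eq:stop} with $\sigma=\tau_1\wedge T$ yields
\[
\frac{p^\Gamma_{T+1}(x,y)}{M(y)}\ge c\,\min\big\{p^\Gamma_s(x,z)\colon1\le s\le T+1,\ z\in K\big\}>0,\quad x\in\Gamma,\ y\in\Gamma_{1/2}.
\]
Thus $\Psi_{T+1}>0$ on $\Gamma$, and by \eqref{eq:selfsim} the same is true of every $\Psi_t$.
\end{proof}

\subsection{Yaglom limit}
Theorem~\ref{thm:main1} is now proved, and the rest of the note concerns applications. For these we need to integrate \eqref{eq:limit} in $x$. Put
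\[
F_y(x):=\frac{p^\Gamma_1(x,y)}{M(y)}-\Psi_1(x),\quad x,y\in\Gamma.
\]

\begin{lemma}\label{lem:L1}
In every cone, $\Psi_1(x)\lesssim(1+|x|)^{-d-\alpha}$ and
\[
\lim_{\Gamma\ni y\to0}\int_\Gamma|F_y(x)|\,\big(1+M(x)\big)\ud x=0.
\]
\end{lemma}

\begin{proof}
We have $M(x)\lesssim(1+|x|)^\beta$ and $\beta<\alpha$. By dominated convergence, it suffices to show that
\begin{equation}\label{eq:tail}
p^\Gamma_1(x,y)\lesssim(1+|x|)^{-d-\alpha}M(y),\quad x,y\in\Gamma,\ |y|<\tfrac12\,3^{-1/\alpha}.
\end{equation}
For $|x|\le4$ this follows from \eqref{eq:bound}. For $|x|>4$ we use \cite[Lemma~2]{BGR}, a consequence of the Ikeda--Watanabe formula valid in all open sets. It states that if $D_1,D_3\subseteq\Gamma$ are open, $\dist(D_1,D_3)>0$, $D_2=\Gamma\setminus(D_1\cup D_3)$, $y\in D_1$ and $x\in D_3$, then
\[
p^\Gamma_1(y,x)\le\P_y(X_{\tau_{D_1}}\in D_2)\sup_{s<1,\,z\in D_2}p_s(x-z)+\E_y\tau_{D_1}\sup_{w\in D_1,\,z\in D_3}\nu(z-w).
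\]
Take $D_1=\Gamma_1$ and $D_3=\{z\in\Gamma\colon|z|>|x|/2\}$. Since $p_s(z)\lesssim s|z|^{-d-\alpha}$ \cite{BG}, both suprema are $\lesssim|x|^{-d-\alpha}$. Now \eqref{eq:escape} and Lemma~\ref{lem:exit} give \eqref{eq:tail}.
\end{proof}

The following is due to \cite{BPW} for Lipschitz cones and to \cite{BKLP} for fat cones.

\begin{corollary}\label{cor:Y}
Let $\Gamma$ be any cone and $C_1:=\int_\Gamma\Psi_1(x)\ud x\in(0,\infty)$. As $t\to\infty$,
\[
\frac{t^{\beta/\alpha}\,\P_y(\tau_\Gamma>t)}{M(y)}\to C_1\quad\text{and}\quad\P_y\big(t^{-1/\alpha}X_t\in E\;\big|\;\tau_\Gamma>t\big)\to\frac1{C_1}\int_E\Psi_1(x)\ud x,
\]
uniformly in $E\subseteq\Gamma$ and in $y$ from a bounded subset of $\Gamma$.
\end{corollary}

\begin{proof}
By \eqref{eq:ratio},
\[
\frac{t^{\beta/\alpha}}{M(y)}\,\P_y\big(t^{-1/\alpha}X_t\in E,\ \tau_\Gamma>t\big)=\int_E\big(\Psi_1(x)+F_{t^{-1/\alpha}y}(x)\big)\ud x.
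\]
Apply Lemma~\ref{lem:L1}, first with $E=\Gamma$ and then with general $E$.
\end{proof}

\section{Large-time behavior of the killed semigroup}\label{sec:large}

The geometric assumption in Theorem~\ref{thm:main2} enters only through the next bound. It is known from \cite[Section~4]{BKLP}, and we include a proof for completeness.

\begin{lemma}\label{lem:smooth}
If $\Gamma$ is smooth and $\beta\ge\alpha/2$, then $p^\Gamma_1(x,y)\lesssim M(x)M(y)$ for $x,y\in\Gamma$.
\end{lemma}

\begin{proof}
By Chapman--Kolmogorov, $p^\Gamma_3(x,y)\le p_1(0)\P_x(\tau_\Gamma>1)\P_y(\tau_\Gamma>1)$. In view of scaling, it is enough to prove that $\P_x(\tau_\Gamma>1)\lesssim M(x)$ on $\Gamma$. For $x\in\Gamma_{1/2}$, Lemma~\ref{lem:exit} and \eqref{eq:escape} give
\[
\P_x(\tau_\Gamma>1)\le\E_x\tau_1+\P_x(X_{\tau_1}\in\Gamma)\lesssim M(x).
\]
Let $|x|\ge1/2$. If $d=1$, then $M(x)\approx|x|^\beta\gtrsim1$ and we are done. Let $d\ge2$, let $\rho\le1$ be an admissible radius of the tangent balls, and put $\delta=\dist(x,\Gamma^c)$. Since $\beta>0$, we have $0\notin\Gamma$, so $\delta\le|x|$. If $\delta<\rho|x|/2$, then a boundary point $Q$ nearest to $x$ has $|Q|>|x|/2$, and by scaling there are inner and outer tangent balls at $Q$ of radius $\rho|x|/2$. In this case let $B$ be the inner ball. Otherwise let $B=B(x,\rho|x|/2)$. Either way, $B\subseteq\Gamma_{2|x|}$ and $\dist(x,B^c)\ge\rho\delta/2$. By Lemma~\ref{lem:exit} and Getoor's formula $\E_x\tau_{B(z,R)}=c(d,\alpha)(R^2-|x-z|^2)^{\alpha/2}$ \cite{G},
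\[
M(x)\gtrsim|x|^{\beta-\alpha}\,\E_x\tau_B\gtrsim|x|^{\beta-\alpha/2}\delta^{\alpha/2}\gtrsim\delta^{\alpha/2}.
\]
This settles the case $\delta\ge\rho/4$. If $\delta<\rho/4$, then $\Gamma$ lies in the exterior $D$ of a closed ball of radius $\rho/4$ with $\dist(x,D^c)=\delta$. For a $C^{1,1}$ open set $D$, \cite[Theorem~1.1]{CKS} gives $p^D_1(x,z)\le c\,\dist(x,D^c)^{\alpha/2}p_1(z-x)$. Here $c$ does not depend on the center of the ball, by translation invariance. Integrating in $z$, we get $\P_x(\tau_\Gamma>1)\le\P_x(\tau_D>1)\lesssim\delta^{\alpha/2}\lesssim M(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By \eqref{eq:ratio} and \eqref{eq:selfsim},
\[
P^\Gamma_tf(x)-A\Psi_t(x)=t^{-(d+\beta)/\alpha}\int_\Gamma F_{t^{-1/\alpha}y}\big(t^{-1/\alpha}x\big)f(y)M(y)\ud y.
\]
Minkowski's integral inequality and a change of variables give
\[
t^{\frac{d+2\beta}{\alpha}\frac{q-1}{q}}\|P^\Gamma_tf-A\Psi_t\|_{q,M}\le\int_\Gamma\|F_{t^{-1/\alpha}y}\|_{q,M}\,|f(y)|M(y)\ud y.
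\]
By dominated convergence, it suffices to show that $\|F_y\|_{q,M}$ is bounded on $\Gamma$ and tends to $0$ as $y\to0$.

Let $q=1$. The convergence is contained in Lemma~\ref{lem:L1}. By \eqref{eq:M} and the Markov property,
\[
M(y)\ge\E_y[\tau_r>1;\,M(X_{\tau_r})]=\E_y[\tau_r>1;\,M(X_1)].
\]
Letting $r\to\infty$ we get $P^\Gamma_1M\le M$. Fatou's lemma then gives $\|\Psi_1\|_{1,M}\le1$, so $\|F_y\|_{1,M}\le2$.

Let $q>1$. By Lemma~\ref{lem:smooth} and \eqref{eq:limit}, there is a constant $c$ such that $|F_y|\le cM$ for all $y\in\Gamma$. Hence $\|F_y\|_{q,M}^q\le c^{q-1}\|F_y\|_{1,M}$, and both properties follow from the case $q=1$.
\end{proof}

\end{document}
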